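\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Optimal time-dependent self-trapping of Bose-Einstein condensates in a double-well potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mean-field theory predicts that interactions can hold a driven condensate in an instantaneous eigenstate even when the adiabatic parameter $A$ is large. We determine how far this effect extends in the exact dynamics of $N$ atoms. For a drive that rotates at an unknown rate on a cone of angle $\beta$, the smallest fraction of excited atoms that can be guaranteed at all times is $\min\{A^2,(A/N)^{2/3},\sin^2\beta\}$, up to universal constants. A constant on-site interaction, with a static compensating bias if the wells are unequal, attains this value. No other interaction, auxiliary system or feedback scheme improves its order. At fixed $\beta$, the adiabatic condition $A\ll1$ is thus replaced by the necessary and sufficient condition $A\ll N$. We also treat aperiodic drives of $d$ wells, where a static pairing interaction is optimal and the gain in speed is $N/(d-1)$.
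\end{abstract}

\maketitle

\section{introduction}

Two weakly linked Bose-Einstein condensates are among the simplest systems in which interactions change the character of the dynamics. The best known example is self-trapping, in which a strong nonlinearity sustains a population imbalance between the wells \cite{smerzi97,albiez05}. Repulsive interactions also squeeze the number fluctuations of the ground state \cite{leggett01,esteve08}. Cui, Wang and Yi \cite{cui10} found a time-dependent form of self-trapping. They let the phase of the tunneling rotate and studied the fixed points of the mean-field equations. For symmetric wells, and for special values of the bias, a strong nonlinearity keeps the condensate near an instantaneous eigenstate although the adiabatic condition is violated. In the symmetric case the interaction need not be matched to the rotation rate, and mean-field theory places no limit on that rate.

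How fast a drive can $N$ atoms actually follow? Which nonlinearity is best? Could a different interaction do better? As far as we know, these questions have remained open. Nonlinear adiabatic conditions \cite{liu03,pu07} and theorems \cite{fermanian20,bachmann26} concern slow driving of mean-field equations. Shortcuts to adiabaticity \cite{guery19} allow fast driving, but their controls are designed for a known drive. Quantum metrology bounds the accuracy with which an unknown time-dependent signal can be estimated \cite{stockton04,tsang11,berry13,pang17}. Following is a different task, because the atoms must sense the drive while staying aligned with it. Here we answer the three questions with upper and lower bounds that agree up to universal constants for all $N$, all biases and all rotation rates. We find that interactions raise the admissible speed by a factor of order $N$, and that no larger gain is possible. The mechanism of Ref.~\cite{cui10} reaches this limit at a finite nonlinearity, when the atoms start in their squeezed ground state.

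Section \ref{fml} defines the problem, states the main result and derives two general estimates. Section \ref{sy} treats symmetric wells and proves the lower bound, and Sec.~\ref{asy} completes the proof for arbitrary bias. Section \ref{multi} extends both bounds to general drives and to any number of wells. Section \ref{con} concludes.

\section{model}\label{fml}

We describe $N$ bosons in two wells by a spin $\mathbf J$ of length $j=N/2$, where $2J_z$ is the population difference. With bias $r$, tunneling $ve^{i\phi}$ and $\hbar=1$, the Hamiltonian is
\begin{align}
H(t)&=\alpha\,\mathbf n(t)\cdot\mathbf J+W(t),\label{model}\\
\mathbf n&=(\sin\beta\cos\phi,\ \sin\beta\sin\phi,\ \cos\beta).\nonumber
\end{align}
Here $v>0$, $\alpha=\sqrt{r^2+v^2}$, $\cos\beta=r/\alpha$, and $\phi=\omega t$ unless stated otherwise. The on-site interaction is
\begin{equation}
W=\frac gN(J_z-p)^2.\label{onsite}
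\end{equation}
For $p=0$ its mean-field limit is the model of Ref.~\cite{cui10}, with nonlinearity $m=-g$. A nonzero $p$ adds a static bias, which will cancel the interaction shift caused by unequal populations. We take $g\ge0$ and follow the lower eigenstate $|E_-(t)\rangle$ of $\mathbf n\cdot\boldsymbol\sigma$. Time reversal gives the same results for $g\le0$ and the upper eigenstate.

The fraction of atoms outside $|E_-(t)\rangle$ is
\begin{equation}
D(t)=\frac12+\frac{\mathbf n(t)\cdot\mathbf J}{N}.
\end{equation}
Suppose that only a bound $|\omega|\le\Omega$ on the rotation rate is known. The adiabatic parameter of Ref.~\cite{cui10} is then
\begin{equation}
A=\frac{\Omega\sin\beta}{2\alpha}.
\end{equation}
A {\it protocol} is an initial state together with a Hamiltonian $W(t)$. Both may depend on $N,\alpha,\beta,\Omega$, but not on $\omega$. (If $\omega$ were known, the choice $W=\omega J_z$ would be perfect.) There is no other restriction: $W(t)$ may have any strength, may couple any number of atoms, and may involve an auxiliary system. Mixed states, measurements and feedback are included, since they can be represented by pure states and unitary evolution of a larger system. The error of a protocol and the optimal error are
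\begin{equation}
\mathcal E=\sup_{|\omega|\le\Omega}\ \sup_{t\ge0}\ \langle D(t)\rangle,\qquad
\mathcal E_*=\inf_{\rm protocols}\mathcal E.
\end{equation}
Our main result is that, for all $N\ge1$, $\Omega>0$ and $0<\beta<\pi$,
\begin{align}
\mathcal E_*&\le\min\Big\{16A^2,\ \frac65\Big(\frac AN\Big)^{2/3},\ \sin^2\beta\Big\},\label{upper}\\
\mathcal E_*&\ge\min\Big\{\frac{A^2}{169},\ \frac19\Big(\frac AN\Big)^{2/3},\ \frac{\sin^2\beta}{25}\Big\}.\label{lower}
\end{align}
Moreover, Eq.~(\ref{upper}) is achieved by the interaction (\ref{onsite}) with constant $g$ and $p$. The proofs rest on two estimates.

The first is an energy estimate. In a frame that moves with the drive, our Hamiltonians take the form
\begin{equation}
\widetilde H=V(t)+\frac gN\mathbf L^2-\mathbf w(t)\cdot\mathbf L,\label{frame}
\end{equation}
up to a multiple of the identity. Here $g>0$, $V\ge0$, $\mathbf w$ is a real vector, and $\mathbf L$ is a list of constant Hermitian operators, which need not commute. Assume that $\dot V\le\gamma(t)V$ with $\gamma\ge0$, and that
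\begin{equation}
|\mathbf w(0)|+\int|\dot{\mathbf w}|\,dt\le\Omega,\qquad \int\gamma\,dt\le\Gamma.\label{class}
\end{equation}
The integrals run over the duration of the drive, which may be infinite. The operator
\begin{equation}
F=V+\frac gN\Big(\mathbf L-\frac{N\mathbf w}{2g}\Big)^2
\end{equation}
differs from $\widetilde H$ by a number. The Cauchy-Schwarz inequality therefore gives
\begin{align}
\frac{d\langle F\rangle}{dt}&=\langle\dot V\rangle-\dot{\mathbf w}\cdot\Big\langle\mathbf L-\frac{N\mathbf w}{2g}\Big\rangle\nonumber\\
&\le\gamma\langle F\rangle+|\dot{\mathbf w}|\sqrt{N\langle F\rangle/g}.\label{dF}
\end{align}
Let $E_0$ be the initial expectation of $V+g\mathbf L^2/N$. By the triangle inequality, $\sqrt{\langle F\rangle}\le\sqrt{E_0}+|\mathbf w(0)|\sqrt{N/4g}$ at $t=0$. Equation (\ref{dF}) is a linear inequality for $\sqrt{\langle F\rangle}$. Integrating it and using $V\le F$, we find that at all times
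\begin{equation}
\langle V\rangle\le e^{\Gamma}\Big(\sqrt{E_0}+\Omega\sqrt{N/4g}\Big)^2.\label{energy}
\end{equation}

For Eqs.~(\ref{model}) and (\ref{onsite}), the transformation $\psi=e^{-i\phi J_z}\widetilde\psi$ gives Eq.~(\ref{frame}) with $V=\alpha ND(0)$, $L=J_z-p$ and $w=\dot\phi$. For uniform rotation $\langle F\rangle$ is conserved. If initially $\langle J_z\rangle=p$, its value is $E_0+N\omega^2/4g$, and hence
\begin{equation}
\mathcal E\le\frac{E_0}{\alpha N}+\frac{\Omega^2}{4g\alpha}.\label{uniform}
\end{equation}

The second estimate compares two unit vectors $\psi$ and $\psi'$. Write $|\langle\psi'|\psi\rangle|=\cos\Theta$ with $0\le\Theta\le\pi/2$. Let $Y$ be a bounded observable, with means $\langle Y\rangle,\langle Y\rangle'$ and standard deviations $\sigma,\sigma'$ in the two states. The vector $(Y-\langle Y\rangle)\psi$ has norm $\sigma$ and is orthogonal to $\psi$, so
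\begin{equation}
|\langle\psi'|(Y-\langle Y\rangle)|\psi\rangle|\le\sigma\sin\Theta.\label{basic}
\end{equation}
Combining this with the same bound for $\psi\leftrightarrow\psi'$ gives Fleming's inequality \cite{fleming01},
\begin{equation}
|\langle Y\rangle-\langle Y\rangle'|\cos\Theta\le(\sigma+\sigma')\sin\Theta.\label{fleming}
\end{equation}
Now let the two states coincide at $t=0$ and evolve under Hamiltonians that differ by $c(t)Y(t)$. Their overlap has derivative $-ic\langle\psi'|Y|\psi\rangle$, from which the common term $W$ has dropped out. The part proportional to $\langle Y\rangle$ changes only the phase of the overlap. Equation (\ref{basic}) thus gives $|d\cos\Theta/dt|\le|c|\sigma\sin\Theta$, and we recover the speed limit \cite{pfeifer95}
\begin{equation}
\Theta(t)\le\int_0^t|c|\,\sigma\,dt'.\label{speed}
\end{equation}

\section{symmetric double-well potential}\label{sy}

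We first take $r=p=0$, so that $\alpha=v$ and $A=\Omega/2v$. If all atoms start in $|E_-(0)\rangle$, then $E_0=g/4$, and Eq.~(\ref{uniform}) reads
\begin{equation}
\mathcal E\le\frac{g}{4vN}+\frac{\Omega^2}{4gv}.\label{product}
\end{equation}
As $N\to\infty$ only the second term survives, and it vanishes at strong nonlinearity. This is the effect found in Ref.~\cite{cui10}. At finite $N$ the first term, due to number fluctuations, competes with it. The choice $g=\Omega\sqrt N$ gives $\mathcal E\le A/\sqrt N$.

We obtain a better power of $N$ by starting in the ground state of $H(0)$. Let $|k\rangle$ be the eigenstates of $J_z$, with phases chosen so that
\begin{equation}
\langle k+1|J_x|k\rangle=-\tfrac12\sqrt{(j-k)(j+k+1)}.
\end{equation}
In this basis $H(0)$ is tridiagonal with negative off-diagonal elements. Its ground state is therefore unique, and has $\langle J_z\rangle=0$ by symmetry. To bound $E_0$ we use the normalized trial state
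\begin{equation}
\psi_k\propto\binom{N}{j+k}^{1/2}e^{-uk^2},\qquad u>0.
\end{equation}
It is even in $k$ and satisfies
\begin{equation}
\frac{\psi_{k+1}}{\psi_k}=\sqrt{\frac{j-k}{j+k+1}}\;e^{-u(2k+1)}.
\end{equation}
Consequently,
\begin{align}
-\langle J_x\rangle&=e^{-u}\sum_k\psi_k^2(j-k)e^{-2uk}\nonumber\\
&=e^{-u}\sum_k\psi_k^2\,(j\cosh2uk+k\sinh2uk)\nonumber\\
&\ge je^{-u}\big(1+2u^2\langle J_z^2\rangle\big).
\end{align}
The variational principle now gives
\begin{equation}
\frac{E_0}{vN}\le\frac{1-e^{-u}}2+\Big(\frac{g}{vN^2}-u^2e^{-u}\Big)\langle J_z^2\rangle.
\end{equation}
We choose
\begin{equation}
g=vN^2u^2e^{-u},\qquad u=\Big(\frac{\Omega}{Nv}\Big)^{2/3},\label{gsym}
\end{equation}
so that the last term vanishes. Equation (\ref{uniform}) becomes
\begin{equation}
\frac{\mathcal E}{u}\le\frac12\int_0^1e^{-ux}dx+\frac{e^u}{4}.
\end{equation}
The right side is convex in $u$. It equals $3/4$ at $u=0$ and is below $0.996$ at $u=1$. For $u>1$ we simply use $\mathcal E\le1$. Thus, for every $N$ and $\Omega$,
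\begin{equation}
\mathcal E\le\Big(\frac{\Omega}{Nv}\Big)^{2/3}.\label{symresult}
\end{equation}
For example, $10^4$ atoms follow every rotation with $|\omega|\le10v$ forever, with an excited fraction of at most $1\%$.

We now show that no protocol improves the order of Eq.~(\ref{symresult}). The argument works for any bias, so we keep $\beta$ general. It compares the evolutions under two drives, as in the lower bound for Hamiltonian search \cite{farhi98}; state discrimination has also been used to limit the validity of mean-field theory \cite{childs16}. The specific point here is that good following forces small spin fluctuations, and small fluctuations make the two evolutions separate slowly.

Suppose that a protocol has $\mathcal E\le\epsilon$, where $0<\epsilon\le\sin^2\beta/25$. From $\mathbf J^2=j(j+1)$ we get the operator identity
\begin{equation}
(\mathbf J+j\mathbf n)^2=N^2D+N/2.
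\end{equation}
The standard deviation of $J_y$ therefore never exceeds $N\eta$, where
\begin{equation}
\eta^2=\epsilon+\frac1{2N}.
\end{equation}
Since $|\langle\mathbf J\rangle|\le j$, we also have
\begin{equation}
|\langle\mathbf J\rangle+j\mathbf n|^2\le N^2\epsilon.\label{mean}
\end{equation}

Consider the drives $\omega=\pm\Omega$, for which $n_y=\pm s$ with $s=\sin\beta\sin\Omega t$. Let $t_*$ be the first time at which $s=4\sqrt\epsilon$. Our assumption on $\epsilon$ ensures that $t_*$ exists and that $\cos\Omega t_*\ge3/5$. By Eq.~(\ref{mean}), the two values of $\langle J_y\rangle$ at $t_*$ differ by at least $Ns-2N\sqrt\epsilon=2N\sqrt\epsilon$. Equation (\ref{fleming}) then gives
\begin{equation}
\Theta(t_*)\ge\arctan\frac{\sqrt\epsilon}{\eta}\ge\frac\pi4\,\frac{\sqrt\epsilon}{\eta},\label{far}
\end{equation}
because $\arctan x\ge\pi x/4$ on $[0,1]$. On the other hand, the two Hamiltonians differ by $2\alpha sJ_y$. Equation (\ref{speed}) gives
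\begin{align}
\Theta(t_*)&\le2\alpha N\eta\sin\beta\,\frac{1-\cos\Omega t_*}{\Omega}\nonumber\\
&=\frac{16N\eta\epsilon}{A(1+\cos\Omega t_*)}\le\frac{10N\eta\epsilon}{A}.\label{near}
\end{align}
Comparing Eqs.~(\ref{far}) and (\ref{near}), and using $40/\pi<13$, we obtain a condition that every protocol must obey:
\begin{equation}
A\le13\Big(\frac{\sqrt\epsilon}{2}+N\epsilon^{3/2}\Big).\label{necessary}
\end{equation}
The first term corresponds to the usual adiabatic condition. The second is the most that interactions can add to it.

If $N\epsilon\le1/2$, Eq.~(\ref{necessary}) gives $\epsilon\ge A^2/169$. Otherwise it gives $\epsilon\ge(A/26N)^{2/3}\ge(A/N)^{2/3}/9$. This proves Eq.~(\ref{lower}) for all $\beta$.

\section{asymmetric double-well potential}\label{asy}

It remains to prove Eq.~(\ref{upper}) at arbitrary bias. For fixed $g>0$, let $E(y)$ be the lowest eigenvalue of
\begin{equation}
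G_y=\alpha ND(0)+\frac gN(J_z-y)^2.
\end{equation}
This function is continuous and diverges as $|y|\to\infty$. We choose $p$ to minimize it, and start in the ground state of $G_p$, which is the ground state of $H(0)$. This state has $\langle J_z\rangle=p$, since otherwise replacing $p$ by $\langle J_z\rangle$ would lower the energy. The mean field of $W$ thus vanishes initially, and Eq.~(\ref{uniform}) applies with $E_0=E(p)$.

To bound $E_0$ we average over the outcomes of a Gaussian measurement of $J_z$. The operators
\begin{equation}
M_y=(2u/\pi)^{1/4}e^{-u(J_z-y)^2}
\end{equation}
commute with $J_z$ and satisfy $\int M_y^2\,dy=1$. Since $J_x$ connects only neighboring values of $J_z$, Gaussian integration gives
\begin{align}
\int M_yJ_xM_y\,dy&=e^{-u/2}J_x,\nonumber\\
\int M_y(J_z-y)^2M_y\,dy&=\frac1{4u}.
\end{align}
Let $\Phi=|E_-(0)\rangle^{\otimes N}$, for which $\langle\mathbf J\rangle=-j\mathbf n(0)$. For every $y$ we have $E_0\|M_y\Phi\|^2\le\langle\Phi|M_yG_yM_y|\Phi\rangle$. Integrating over $y$, we find
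\begin{equation}
\frac{E_0}{\alpha N}\le\frac{1-e^{-u/2}}{2}\sin^2\beta+\frac{g}{4u\alpha N^2}.
\end{equation}
We use $1-e^{-u/2}\le u/2$ and minimize over $u$. Equation (\ref{uniform}) then gives, for every $g>0$,
\begin{equation}
\mathcal E\le\frac{\sin\beta}{2N}\sqrt{\frac g\alpha}+\frac{\Omega^2}{4g\alpha}.\label{tradeoff}
\end{equation}
The right side is smallest at
\begin{equation}
g=\alpha\Big(\frac{N\delta}{\sin\beta}\Big)^2,\qquad\delta=\Big(\frac{2A}{N}\Big)^{2/3},
\end{equation}
where its two terms are $\delta/2$ and $\delta/4$. Hence
\begin{equation}
\mathcal E\le\frac34\Big(\frac{2A}{N}\Big)^{2/3}\le\frac65\Big(\frac AN\Big)^{2/3}.\label{asyresult}
\end{equation}

The other two entries of Eq.~(\ref{upper}) are elementary. A trial state with all atoms in the lower well, and $y$ equal to its value of $J_z$, shows that
\begin{equation}
\frac{E_0}{\alpha N}\le\frac{1-|\cos\beta|}{2}\le\frac{\sin^2\beta}{2}.
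\end{equation}
For large enough $g$ we therefore have $\mathcal E\le\sin^2\beta$. If $\Omega>\alpha/2$, this is also below $16A^2$. If $\Omega\le\alpha/2$, we take $g=0$ and start in $\Phi$. Each atom then precesses about $\alpha\mathbf n(0)-\omega\mathbf e_z$ in the rotating frame, so
\begin{equation}
\langle D\rangle\le\frac{\omega^2\sin^2\beta}{|\alpha\mathbf n(0)-\omega\mathbf e_z|^2}\le16A^2.
\end{equation}
This completes the proof of Eq.~(\ref{upper}).

We add three comments. (1) The first two entries in Eqs.~(\ref{upper}) and (\ref{lower}) cross at $A\sim N^{-1/2}$. For symmetric wells and slower drives than this, no interaction improves on the ideal gas by more than a constant factor. (2) The rotation need not be uniform. By Eq.~(\ref{energy}), the protocol behind Eq.~(\ref{asyresult}) follows every $\phi(t)$ with $\phi(0)=0$ and $|\dot\phi(0)|+\int|\ddot\phi|\,dt\le\Omega$, and its error bound at most doubles. (3) Time for preparation does not help. If the drive is static until a known time and then begins to rotate, the two states in Sec.~\ref{sy} coincide at that time, and Eq.~(\ref{necessary}) follows as before.

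\section{general drives and multi-well potentials}\label{multi}

The on-site interaction gives the condensate inertia against rotations about one axis. To follow a general drive we need inertia in every direction. Two antiferromagnetically coupled spins have this property, since they behave as a rigid rotor \cite{anderson52}. Such an exchange coupling between two condensates has been studied in Ref.~\cite{shi06}. We now use this idea for any number of wells.

Let $N$ bosons $a_i$ occupy $d=\nu+1\ge2$ modes, and write $\widehat X=\sum X_{il}a_i^\dagger a_l$ for a one-body matrix $X$. The Hamiltonian is $\widehat h(t)+W$. After subtracting the lowest eigenvalue of $h(t)$, we write
\begin{equation}
h(t)=U(t)h_0(t)U(t)^\dagger,\qquad U(0)=1,
\end{equation}
where $U$ is unitary, $h_0|0\rangle=0$, and $h_0\ge\Delta(1-|0\rangle\langle0|)$ with gap $\Delta>0$. Now $D(t)$ is the fraction of atoms outside the instantaneous ground state $U(t)|0\rangle$. With $K=iU^\dagger\dot U$ and the Hilbert-Schmidt norm $\|\cdot\|_2$, we assume
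\begin{gather}
\|K(0)\|_2+\int\|\dot K\|_2\,dt\le\Omega,\nonumber\\
\dot h_0\le\gamma h_0,\qquad\gamma\ge0,\qquad\int\gamma\,dt\le\Gamma.\label{classd}
\end{gather}
We denote the mean initial excitation energy by $\Lambda=\tr h_0(0)/\nu$. For $d=2$ this setting allows the bias, the tunneling amplitude and its phase all to vary.

We add $N$ bosons $b_i$ of a second species, which do not feel the drive, and define
\begin{align}
L(X)&=\sum_{i,l}X_{il}(a_i^\dagger a_l-b_l^\dagger b_i),\nonumber\\
W&=\frac gN\mathbf L^2,\qquad L_\mu=L(T_\mu).\label{pairing}
\end{align}
Here the $T_\mu$ form an orthonormal basis of the Hermitian matrices. Up to a constant, $W$ is the static pairing interaction $-(2g/N)\sum_{i,l}a_i^\dagger b_i^\dagger a_lb_l$.

It is convenient to regard a state of the two species as a matrix $\Xi$, with rows and columns labeled by their Fock states. Then $L(X)\Xi=[\widehat X,\Xi]$. The operator $\mathbf L^2$ is invariant under conjugation of $\Xi$ by the $N$-particle version of $U$. Passing to this moving frame gives Eq.~(\ref{frame}) with $V=\widehat h_0$ and $w_\mu=\tr(T_\mu K)$. Equation (\ref{classd}) implies Eq.~(\ref{class}), and $\langle V\rangle\ge N\Delta\langle D\rangle$.

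We again start in a ground state of the full Hamiltonian at $t=0$. As a trial state we take $\Xi\propto q^{\mathcal N}$, where $0<q<1$ and $\mathcal N=N-a_0^\dagger a_0$. In this state $\mathcal N$ is a sum of $\nu$ independent geometric variables, conditioned on $\mathcal N\le N$. The conditioning lowers the mean, so
\begin{equation}
\langle\mathcal N\rangle\le\frac{\nu q^2}{1-q^2}=\frac{\nu(1-\xi)^2}{4\xi},\qquad\xi=\frac{1-q}{1+q}.
\end{equation}
The symmetry among the excited modes gives $\langle V\rangle=\Lambda\langle\mathcal N\rangle$. The only nonzero commutators that contribute to $\langle\mathbf L^2\rangle$ are
\begin{equation}
[a_i^\dagger a_0,q^{\mathcal N}]=(1-q)\,a_i^\dagger a_0\,q^{\mathcal N},\qquad i\ge1,
\end{equation}
and their adjoints. Summing their squared norms gives
\begin{equation}
\langle\mathbf L^2\rangle=2(1-q)^2\langle(N-\mathcal N)(\mathcal N+\nu)\rangle\le2N\nu\xi.
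\end{equation}
With $\xi^2=\Lambda/(\Lambda+8g)$ we obtain
\begin{equation}
E_0\le\frac\nu2\Big(\sqrt{\Lambda(\Lambda+8g)}-\Lambda\Big)\le\nu\sqrt{2g\Lambda}.
\end{equation}
We insert this in Eq.~(\ref{energy}) and choose $g^{3/2}=N\Omega^2/(\nu\sqrt{2\Lambda})$. Since $(9/4)2^{1/3}<3$, the result is
\begin{equation}
\sup_t\langle D\rangle\le3e^{\Gamma}\Big(\frac\Lambda\Delta\Big)^{1/3}\Big(\frac{\nu\Omega}{N\Delta}\Big)^{2/3}.\label{upperd}
\end{equation}
This one protocol serves all drives that start from $h(0)$ and satisfy Eq.~(\ref{classd}).

We finally show that the dependence on $N$, $\Omega/\Delta$ and $\nu$ is optimal, already for drives with $\Gamma=0$ and $\Lambda=\Delta$. To capture $\nu$ we apply the argument of Sec.~\ref{sy} to the edges of a hypercube, as in Assouad's method in statistics \cite{assouad83}. For each $x\in\{-1,1\}^\nu$ let $h=\Delta(1-P)$, where $P=|f\rangle\langle f|$ and
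\begin{equation}
|f\rangle=\cos\frac{\Omega t}{\sqrt2}\,|0\rangle+\frac{s}{\sqrt\nu}\sum_{i=1}^\nu x_i|i\rangle,\quad s=\sin\frac{\Omega t}{\sqrt2}.
\end{equation}
These drives share the same $h(0)$, and each has a constant $K$ with $\|K\|_2=\Omega$. Suppose that some protocol, independent of $x$, keeps $\langle D\rangle\le\epsilon$ for all of them, where $0<\epsilon\le1/100$.

Let $f^{(i)}$ be $f$ with its component $f_i$ set to zero, and put
\begin{equation}
Y_i=\tfrac12\big(|f^{(i)}\rangle\langle i|+|i\rangle\langle f^{(i)}|\big),\qquad1\le i\le\nu.
\end{equation}
A prime will denote the drive with $x_i$ reversed. Then $Y_i'=Y_i$ and $P-P'=4f_iY_i$, so that
\begin{equation}
|\tr Y_i(P-P')|=2|f_i|\,\|f^{(i)}\|^2\ge\frac{2|s|(1-s^2)}{\sqrt\nu}.\label{gapd}
\end{equation}

For a real vector $|c\rangle=\sum_{i\ge1}c_i|i\rangle$, the matrix $\sum c_iY_i$ is the off-diagonal part of $(|f\rangle\langle c|+|c\rangle\langle f|)/2$. Its Hilbert-Schmidt norm is thus at most $\|c\|$. Hence the Gram matrix of the $Y_i$ is at most the identity, and every real-linear map $R$ into a Hilbert space obeys
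\begin{equation}
\sum_i\|R(Y_i)\|^2\le\sum_\mu\|R(T_\mu)\|^2.\label{bessel}
\end{equation}
Let $\sigma_i$ be the standard deviation of $\widehat Y_i$ in the evolved state $\psi$. We apply Eq.~(\ref{bessel}) to $R(X)=(\widehat X-N\tr XP)\psi$. Using $\sum_\mu\widehat T_\mu^2=N(N+\nu)$ and $\langle\widehat P\rangle\ge N(1-\epsilon)$, we get
\begin{equation}
\frac1\nu\sum_i\sigma_i^2\le N+\frac{2N^2\epsilon}{\nu}\equiv S^2.\label{Sd}
\end{equation}
Next let $\rho$ be the normalized one-body density matrix, and put $z_i=N\tr Y_i(\rho-P)$. Since $\|\rho-P\|_2^2\le2\epsilon$, Eq.~(\ref{bessel}) also gives
\begin{equation}
\frac1\nu\sum_iz_i^2\le\frac{2N^2\epsilon}{\nu}\equiv Z^2.\label{Zd}
\end{equation}

Take the first time $t_*$ at which $s=5\sqrt\epsilon\le1/2$, and let $\Theta$ be the angle between $\psi$ and $\psi'$ at that time. By Eqs.~(\ref{speed}) and (\ref{Sd}) and Minkowski's inequality, the root mean square of $\Theta$ over all pairs $(x,i)$ is at most
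\begin{equation}
\frac{4\Delta S}{\sqrt\nu}\int_0^{t_*}s\,dt\le\frac{76\,\epsilon\Delta S}{\sqrt\nu\,\Omega}\equiv\Theta_0.
\end{equation}
Averaging over $(x,i)$ then shows that some pair satisfies, at $t_*$,
\begin{equation}
\frac{\Theta^2}{\Theta_0^2}+\frac{\sigma_i^2+\sigma_i'^2}{2S^2}+\frac{z_i^2+z_i'^2}{2Z^2}\le3.
\end{equation}
For this pair, $\Theta\le\sqrt3\,\Theta_0$, $\sigma_i+\sigma_i'\le2\sqrt3\,S$ and $|z_i|+|z_i'|\le2\sqrt3\,Z$. By Eq.~(\ref{gapd}), the two means of $\widehat Y_i$ differ by at least
\begin{equation}
\Big(\frac{15}2-2\sqrt6\Big)N\sqrt{\epsilon/\nu}\ge2.6\,N\sqrt{\epsilon/\nu}.
\end{equation}
Equation (\ref{fleming}) gives $\tan\Theta\ge3N\sqrt{\epsilon/\nu}/(4S)$, and the right side is less than one. It follows that
\begin{equation}
\frac{3\pi}{16}\,\frac{N\sqrt{\epsilon/\nu}}{S}\le\Theta\le\sqrt3\,\Theta_0,
\end{equation}
and therefore
\begin{equation}
\frac\Omega\Delta\le230\Big(\sqrt\epsilon+\frac{2N}{\nu}\epsilon^{3/2}\Big).
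\end{equation}
Separating the cases $2N\epsilon\le\nu$ and $2N\epsilon>\nu$, we conclude that every protocol has worst-case error at least
\begin{equation}
\min\Big\{\Big(\frac{\Omega}{460\Delta}\Big)^2,\ \frac1{100}\Big(\frac{\nu\Omega}{N\Delta}\Big)^{2/3},\ \frac1{100}\Big\}.
\end{equation}
This matches Eq.~(\ref{upperd}) up to a universal constant throughout the range $\sqrt{\nu/N}\le\Omega/\Delta\le N/\nu$. The largest possible gain over the linear adiabatic condition is thus of the order of the number of atoms per well.

\section{conclusion}\label{con}

We have determined, up to universal constants, how well $N$ atoms in a double well can follow a drive that rotates at an unknown rate. The optimal excited fraction is $\min\{A^2,(A/N)^{2/3},\sin^2\beta\}$. Time-dependent self-trapping therefore survives in the exact many-body dynamics for all times and at every bias, and no other mechanism outperforms it by more than a constant factor. For $d$ wells, a static pairing interaction attains the optimal condition $\Omega/\Delta\ll N/(d-1)$. The best numerical constants remain to be found. Our upper bounds also assume that the rotation rate has finite total variation, so they cover a rate that keeps oscillating only over finite times.

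\begin{references}

\bibitem{smerzi97} A. Smerzi, S. Fantoni, S. Giovanazzi, and S. R. Shenoy, Phys. Rev. Lett. {\bf 79}, 4950 (1997); G. J. Milburn, J. Corney, E. M. Wright, and D. F. Walls, Phys. Rev. A {\bf 55}, 4318 (1997).

\bibitem{albiez05} M. Albiez {\it et al.}, Phys. Rev. Lett. {\bf 95}, 010402 (2005).

\bibitem{leggett01} A. J. Leggett, Rev. Mod. Phys. {\bf 73}, 307 (2001).

\bibitem{esteve08} J. Est\`eve, C. Gross, A. Weller, S. Giovanazzi, and M. K. Oberthaler, Nature (London) {\bf 455}, 1216 (2008).

\bibitem{cui10} B. Cui, L. C. Wang, and X. X. Yi, {\it Time-dependent self-trapping of Bose-Einstein condensates in a double-well potential}, arXiv:1009.3666.

\bibitem{liu03} J. Liu, B. Wu, and Q. Niu, Phys. Rev. Lett. {\bf 90}, 170404 (2003).

\bibitem{pu07} H. Pu, P. Maenner, W. Zhang, and H. Y. Ling, Phys. Rev. Lett. {\bf 98}, 050406 (2007).

\bibitem{fermanian20} C. Fermanian Kammerer and A. Joye, Nonlinearity {\bf 33}, 4715 (2020).

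\bibitem{bachmann26} S. Bachmann and S. Schraven, {\it Nonlinear adiabatic theorem for the Gross-Pitaevskii equation}, arXiv:2611.02231.

\bibitem{guery19} D. Gu\'ery-Odelin, A. Ruschhaupt, A. Kiely, E. Torrontegui, S. Mart\'inez-Garaot, and J. G. Muga, Rev. Mod. Phys. {\bf 91}, 045001 (2019).

\bibitem{stockton04} J. K. Stockton, J. M. Geremia, A. C. Doherty, and H. Mabuchi, Phys. Rev. A {\bf 69}, 032109 (2004).

\bibitem{tsang11} M. Tsang, H. M. Wiseman, and C. M. Caves, Phys. Rev. Lett. {\bf 106}, 090401 (2011).

\bibitem{berry13} D. W. Berry, M. J. W. Hall, and H. M. Wiseman, Phys. Rev. Lett. {\bf 111}, 113601 (2013).

\bibitem{pang17} S. Pang and A. N. Jordan, Nat. Commun. {\bf 8}, 14695 (2017).

\bibitem{fleming01} G. N. Fleming, {\it Uses of a quantum master inequality}, PhilSci Archive, preprint 646 (2001).

\bibitem{pfeifer95} P. Pfeifer, Phys. Rev. Lett. {\bf 70}, 3365 (1993); P. Pfeifer and J. Fr\"ohlich, Rev. Mod. Phys. {\bf 67}, 759 (1995).

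\bibitem{farhi98} E. Farhi and S. Gutmann, Phys. Rev. A {\bf 57}, 2403 (1998).

\bibitem{childs16} A. M. Childs and J. Young, Phys. Rev. A {\bf 93}, 022314 (2016).

\bibitem{anderson52} P. W. Anderson, Phys. Rev. {\bf 86}, 694 (1952).

\bibitem{shi06} Y. Shi and Q. Niu, Phys. Rev. Lett. {\bf 96}, 140401 (2006).

\bibitem{assouad83} P. Assouad, C. R. Acad. Sci. Paris, S\'er. I {\bf 296}, 1021 (1983).

\end{references}
\end{document}
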